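# Minimax Estimation of the Entropy Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the entropy rate of a Markov source of order $k$ over $S$ letters can be estimated from one sample path of length $n$. For sources with mixing time at most $\tau$, we show that the minimax $L_2$ risk is of order
$$\Big(\frac{S^{k+1}}{nk\ln S}\Big)^2+\frac{\tau\ln^2S}{n}.$$
This holds uniformly in $S$ and $k$ when $k\lesssim\tau\le n^{1-\delta}$, and up to $\tau=n$ when $k$ is fixed. In particular, a rapidly mixing binary source of order $k$ requires $\Theta(2^k/k)$ letters, a vanishing fraction of its number of parameters.

The estimator is a fixed linear combination of plug-in estimates. It rests on an inequality, valid for every stationary source, that explains the *effective sample size enlargement* from $n$ to $n\ln n$ as a Chebyshev acceleration. The lower bound uses a multiscale construction that matches the moments of interacting parameters. We also show that the enlargement fails for hidden Markov sources.

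## I. Introduction

The entropy rate of a stationary source,
$$H\triangleq\lim_{n\to\infty}\frac1nH(X_1,\dots,X_n),$$
is the limit of its lossless compression. Since Shannon's study of printed English [1], a standard way to estimate it has been to model the source as a Markov chain of some order $k$.

Over $S$ letters this model has about $S^{k+1}$ parameters, which often exceeds the length of the data. For example:

- In word-level language models, $S$ is large and $k$ is small.
- In neural spike trains, $S=2$ and $k$ is large [2].

### A. Existing literature

For i.i.d. samples, Valiant and Valiant [3] showed that $S/\ln S$ samples are necessary and sufficient, while the plug-in or maximum likelihood estimator (MLE) needs $S$. Jiao et al. [4] and Wu and Yang [5] obtained the minimax $L_2$ rates.

Han, Jiao and Weissman [6] showed that over classes of bounded entropy, too, the optimal estimator with $n$ samples performs like the MLE with $n\ln n$ samples. They suggested that a more general picture lies behind this enlargement. For independent data, Hao and Orlitsky [7] proved a version for individual distributions, and Polyanskiy and Wu [8] developed a duality theory for separable functionals.

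For sources with memory, the closest work we know is that of Han, Jiao, Lee, Weissman, Wu and Yu [9]. They proved that the sample complexity is $S^2/\ln S$ for reversible first-order chains whose relaxation time lies between $1+\Omega(\ln^2S/\sqrt S)$ and $O(S/\ln^3S)$.

That result does not cover sources of higher order, whose chain of contexts is generally not reversible. Moreover, the estimator in [9] treats each row of the transition matrix separately. It therefore gains a factor $\ln S$, which is only a constant for a fixed alphabet.

| Source | Sample complexity at constant accuracy |
|---|---|
| i.i.d. | $S/\ln S$ [3]–[5] |
| Reversible, order one | $S^2/\ln S$ [9] |
| Order $k$, any $S\ge2$ | $S^{k+1}/(k\ln S)$ (Theorem 2) |
| Hidden Markov, $S$ states and $S$ letters | $S^2$ (Theorem 3) |

*Table I. Sample complexities for sources that mix rapidly.*

We write $c,C$ for positive universal constants, $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. A subscript indicates dependence of the constant on a parameter. The binary entropy function is $h_2$.

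### B. Sample size enlargement for sources with memory

This paper makes three contributions.

1. We prove an enlargement inequality for arbitrary stationary sources. A combination of MLEs computed from $L$ independent segments satisfies the bias bound of the MLE computed from $L^2$ segments.
2. We determine the minimax risk for Markov sources of every order and every alphabet size.
3. We show that hidden Markov sources admit no enlargement.

### C. Mathematical framework and estimator construction

The alphabet is $\{0,\dots,S-1\}$, and $N\triangleq S^{k+1}$. We observe $X_{1-k},\dots,X_n$ from a stationary source. The *context* at time $t$ is $Z_t=(X_{t-k+1},\dots,X_t)$. The *transition* at time $t$ is $e_t=(Z_{t-1},X_t)$. For $e=(s,x)$, put $\theta_e=\mathbb P(X_1=x\mid Z_0=s)$. If the source is Markov of order $k$, then
$$H=\mathbb E\ln(1/\theta_{e_1}).\tag{1}$$

The *mixing time* is the least $t\ge1$ for which the maximal correlation between $Z_0$ and $Z_t$ is at most $1/2$. It is at most a constant times the total variation mixing time. For reversible chains it is of the order of the relaxation time.

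Let $\mathcal M(S,k,\tau)$ be the class of stationary Markov sources of order $k$ with mixing time at most $\tau$, and let
$$R(S,k,\tau,n)\triangleq\inf_{\hat H}\sup_{\mathcal M(S,k,\tau)}\mathbb E(\hat H-H)^2 .$$

Given a collection of transitions, let $a_e$ be the number equal to $e=(s,x)$, and let $m_s=\sum_xa_{s,x}$. The MLE from this collection is $\sum_ea_e\ln(m_s/a_e)/\sum_ea_e$.

Our estimator has an integer parameter $q$. Put $L=4q$.

1. Take $L$ segments of $b=\lfloor n/(2L)\rfloor$ consecutive transitions, separated by gaps of length $b$.
2. For $1\le j\le L$, compute the MLE from each of the $L$ cyclic intervals of $j$ segments. Let $\bar H_j$ be the average of these $L$ values.
3. With $T_q$ the Chebyshev polynomial, define weights $w_j$ by
$$F_q(y)\triangleq\frac{1-T_q(2y-1)}{2q^2(1-y)},\qquad Q(y)\triangleq F_q(y)^4=\sum_{j=1}^Lw_jy^{j-1}.$$
4. Put
$$\tilde H\triangleq\sum_{j=1}^Lw_j\bar H_j,\tag{2}$$
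and let $\hat H$ be $\tilde H$ clipped to $[0,n]$. If $b=0$, let $\hat H=0$.

**Lemma 1.** *$F_q$ is a polynomial of degree $q-1$ with $F_q(1)=1$ and $F_q\ge1$ on $[1,\infty)$. For $y\in[0,1]$ and $u=q^2(1-y)$,*
$$0\le F_q(y)\le1\wedge u^{-1},\qquad |Q'(y)|\le8q^2(1\wedge u^{-3}).$$
*Moreover, $\sum_jw_j=1$ and $\sum_j|w_j|\le6^L$.*

The estimator (2) is a generalized jackknife of growing order. Low-order extrapolation in the sample size is common in practice [2], and jackknives of fixed order were analyzed by Jiao and Han [10]. Chebyshev polynomials were used for support size estimation by Wu and Yang [11].

## II. Main Results

The first theorem needs no Markov assumption.

**Theorem 1.** *Consider any stationary source, and define $H$ by (1). Suppose that the segments are independent. Let $B(j)\ge0$ be $H$ minus the mean of the MLE from $j$ independent segments of length $b$. Then*
$$|\mathbb E\tilde H-H|\le\frac C{L^2}\max_{1\le j\le L^2}jB(j).$$

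Thus a bias bound $A/n$ for the MLE becomes a bias bound $CA/(nL)$. The weights grow exponentially in $L$, so variance considerations lead to $L\asymp\ln n$. This is where $n\ln n$ comes from.

The next theorem is our main result.

**Theorem 2.** *There is a universal constant $C_0$ such that the following holds. Let $S\ge2$, $k\ge1$, $N=S^{k+1}\ge8$, $n\ge N/\ln N$ and $C_0k\le\tau\le n$. Then*
$$R(S,k,\tau,n)\gtrsim\frac{N^2}{(n\ln N)^2}+\frac{\tau\ln^2S}n .$$
*For every $\delta\in(0,1)$, the reverse inequality holds, with a constant depending only on $\delta$, in each of these cases:*

*(a) $\tau\le n^{1-\delta}$. It is achieved by $\hat H$ with $q=\lceil\delta\ln n/60\rceil$, without knowledge of $S$ or $\tau$.*

*(b) $k\le1/\delta$.*

A condition such as $\tau\gtrsim k$ is natural, since even an i.i.d. source takes $k$ steps to forget its context. Since the risk is nonincreasing in $n$, we obtain the sample complexity.

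**Corollary 1.** *Let $N\ge8$, $\tau\ge C_0k$ and $0<\epsilon\le c$. If $\tau\le N^{1-\delta}$ or $k\le1/\delta$, then the least $n$ with $R(S,k,\tau,n)\le\epsilon^2$ satisfies*
$$n\asymp_\delta\frac{S^{k+1}}{\epsilon k\ln S}+\frac{\tau\ln^2S}{\epsilon^2}.$$

The enlargement factor is therefore the logarithm of the total number of parameters. For a binary source, the entropy rate can be estimated when almost all of the $2^k$ contexts have not yet appeared.

For $k=1$, the threshold $S^2/\ln S$ holds without reversibility and up to $\tau\asymp S^2/\ln^3S$. This range is $S$ times larger than in [9], and it cannot be extended.

The last theorem shows that the states must be visible. Let $R_{\rm hid}(S,\tau,n)$ be the minimax risk over stationary hidden Markov sources with at most $S$ states and $S$ letters, whose hidden chain has mixing time at most $\tau$.

**Theorem 3.** *For $S\ge15$ and $\tau\ge C_0$,*
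$$1\wedge\frac{S^2}n\lesssim\sqrt{R_{\rm hid}(S,\tau,n)}\lesssim\frac{S^2}n\ln\Big(e+\frac n{S^2}\Big)+\Big(n^{-1/3}+\sqrt{\frac\tau n}\Big)\ln S .$$
*In particular, for fixed $\tau$, consistent estimation is possible if and only if $n/S^2\to\infty$.*

## III. Proof of Theorem 1

Let $\psi(x,y)=x\ln(x/y)-x+y$. For a collection of $m$ transitions,
$$m\cdot\mathrm{MLE}=\sum_ea_e\ln\frac1{\theta_e}-D,\qquad D\triangleq\sum_{e=(s,x)}\psi(a_e,\theta_em_s),\tag{3}$$
where the sums run over $e$ with $\theta_e>0$. Write $D_j$ for the value of $D$ on $j$ independent segments. Then $B(j)=\mathbb ED_j/(jb)$.

By Taylor's formula,
$$\psi(x,y)=\int_0^1(1-v)\int_0^\infty(x-y)^2e^{-z(vx+(1-v)y)}\,dz\,dv .$$
Fix $e,v,z$. Let $M_i$ and $A_i$ be the values of $a_e-\theta_em_s$ and $va_e+(1-v)\theta_em_s$ on segment $i$. Put $\phi=\mathbb Ee^{-zA_1}\in(0,1]$. By independence,
$$\mathbb E\Big[\Big(\sum_{i\le j}M_i\Big)^2e^{-z\sum_{i\le j}A_i}\Big]=j\phi^{j-1}\,\mathbb E[M_1^2e^{-zA_1}]+j(j-1)\phi^{j-2}\big(\mathbb E[M_1e^{-zA_1}]\big)^2 .$$
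Both terms are nonnegative. Sum over $e$ and integrate over $v$ and $z$. We obtain positive measures $\mu,\nu$ on $(0,1]$, independent of $j$, such that
$$B(j)=\int y^{j-1}d\mu+\int(j-1)y^{j-2}d\nu .$$
Consequently,
$$H-\mathbb E\tilde H=\int Q\,d\mu+\int Q'\,d\nu .$$

Let $A=\max_{j\le L^2}jB(j)$. For an integer $1\le i\le q^2$, we have $y^{i-1}\ge1/e$ on the set $\{1-y\le1/i\}$. This set therefore has $\mu$-measure at most $eB(i)$ and $\nu$-measure at most $eB(i+1)/i$. Hence, for every $t\ge q^{-2}$,
$$\mu\{1-y\le t\}\lesssim At,\qquad\nu\{1-y\le t\}\lesssim At^2 .$$
Split the integrals at $t=2^l/q^2$, $l\ge0$. Lemma 1 gives
$$|H-\mathbb E\tilde H|\lesssim\sum_{l\ge0}\Big(2^{-4l}\,\frac{A2^l}{q^2}+q^22^{-3l}\,\frac{A4^l}{q^4}\Big)\lesssim\frac A{L^2}.\qquad\blacksquare$$

## IV. Proof of Upper Bounds in Theorem 2

The assumption $n\ge N/\ln N$ implies $N\le n^2$. We use two lemmas, which also apply to i.i.d. sources ($k=0$, $N=S$).

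**Lemma 2.** *For every stationary Markov source of order $k$ and all $j,b$, we have $\|D_j\|_2\lesssim N$.*

**Lemma 3.** *Let $jb\le n$ and $N\le n^2$. For a source in $\mathcal M(S,k,\tau)$, we have $\mathsf{Var}(D_j)\lesssim\tau N\ln^4n$. If $k=0$, then also $\|D_j-\mathbb ED_j\|_p\lesssim_p\sqrt S\ln^{3/2}n$ for every $p\ge2$.*

Since $\mathbb P(\ln(1/\theta_{e_t})>x)\le Se^{-x}$, the second moment of $\ln(1/\theta_{e_t})$ is $O(\ln^2S)$. Summing covariances with Lemma 6(a) gives
$$\mathsf{Var}\Big(\sum_{t=1}^m\ln\frac1{\theta_{e_t}}\Big)\lesssim m\tau\ln^2S .\tag{4}$$

**Case (a).** We may assume that $n$ is large in terms of $\delta$. By Lemma 6(b), the joint law of the segments is within $n^{-3}$ in total variation of the law of independent segments. The squared error of $\hat H$ is at most $n^2$. It therefore suffices to bound the error of $\tilde H$ for independent segments.

By Theorem 1 and Lemma 2, the bias is $O(N/(bL^2))=O(N/(nL))$.

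For the variance, apply (3) to each MLE. Because of the cyclic averaging, the linear part of every $\bar H_j$ is the average of $\ln(1/\theta_{e_t})$ over all $Lb$ transitions. Since $\sum_jw_j=1$, the weights do not amplify this part. By (4) and Lemma 3,
$$\|\tilde H-H\|_2\lesssim\frac N{nL}+\sqrt{\frac\tau n}\ln S+\frac{6^L\sqrt{\tau N}\ln^2n}b .$$

Our choice of $q$ gives $6^L\lesssim n^{\delta/8}$. The ratio of the last term to the geometric mean of the first two is thus at most $Cn^{\delta/8}(\tau/n)^{1/4}\ln^4n\lesssim_\delta1$. Finally, $L\gtrsim_\delta\ln N$.

**Case (b).** By (3), (4) and Lemma 2, the MLE from the whole path has risk
$$O\Big(\frac{N^2}{n^2}+\frac{\tau\ln^2S}n\Big).$$
This suffices if $n>N^2$. Assume now that $n\le N^2$, so that $\ln n\lesssim_\delta\ln S$.

We use the classical representation by *successor sequences* [12], as in [9]. Each context $s$ has its own infinite i.i.d. sequence with law $\theta_{s,\cdot}$. At each visit to $s$, the source reads the next unused term.

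Take $q=\lceil\ln S/60\rceil$. Let $\tilde H_s(b)$ be the combination (2), with $k=0$, applied to the first $L$ groups of $b$ successors of $s$. With $b_s=\lfloor m_s/L\rfloor$, our estimator is $n^{-1}\sum_sLb_s\tilde H_s(b_s)$, where terms with $b_s=0$ are omitted.

By (3), $Lb\tilde H_s(b)$ is the sum of $\ln(1/\theta_e)$ over the successors used, minus a remainder $Y_s(b)$. For each fixed $b$, Theorem 1 and Lemma 2 give $|\mathbb EY_s(b)|\lesssim S/L$.

Take $p=16(1+1/\delta)$, so that $n^{1/p}\le S^{1/8}$. By Lemma 3,
$$\Big\|\max_{b\le n/L}|Y_s(b)-\mathbb EY_s(b)|\Big\|_p\lesssim_\delta n^{1/p}L6^L\sqrt S\ln^{3/2}n\lesssim_\delta\frac S{\ln S}.$$
Hence $\|\sum_sY_s(b_s)\|_2\lesssim_\delta N/\ln S$, however the $b_s$ depend on the data.

Fewer than $LS^k$ transitions are unused, and $\|\max_t\ln(1/\theta_{e_t})\|_2\lesssim\ln(nS)$. Their total contribution is therefore also $O_\delta(N/\ln S)$ in $L_2$. Together with (4) and $\ln N\lesssim_\delta\ln S$, this completes the proof. $\blacksquare$

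## V. Proof of Lower Bounds in Theorem 2

### A. The variance term

Let $\rho=C_1/\tau$ and $\epsilon\in[0,1]$. Choose $C_1$ large and then $C_0$ much larger, so that $\rho k$ is small.

- If $S\ge3$, the letter after $0$ is nonzero with probability $\rho(1+\epsilon)$. The letter after a nonzero letter is $0$ with probability $\rho$. Nonzero letters are uniform.
- If $S=2$, then $k\ge2$. The letter after $00$ is $1$ with probability $\rho(1+\epsilon)$. The letter after $10$ is $0$ with probability $\rho$. The letter after $1$ is uniform.

From any context, the source is in $0^k$ at time $k+\lceil1/\rho\rceil$ with probability at least $c$. By Lemma 6(c), its mixing time is at most $\tau$.

The two entropy rates are $\frac{1+\epsilon}{2+\epsilon}\ln(S-1)$ and $\frac{2(1+\epsilon)}{4+3\epsilon}\ln2$, up to terms whose derivative in $\epsilon$ is $O(\rho\ln(1/\rho))$. The parameters $0$ and $\epsilon$ thus give entropy rates that differ by at least $c\epsilon\ln S$.

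The Kullback–Leibler divergence between the two laws of the data is $O(\epsilon^2(1+n\rho))$. Le Cam's two-point method [13] with $\epsilon=c\sqrt{\tau/n}$ gives $R\gtrsim\tau\ln^2S/n$.

This proves the whole lower bound when $N$ is bounded. From now on, $N$ is large.

### B. Reduction to independent blocks

A *block* is a word of fixed length $B\le4k$ that starts with a nonzero letter and contains $0^k$ only as its suffix. Let $\mathcal P$ be a family of distributions on blocks.

For $p\in\mathcal P$, consider the following stationary source. In context $0^k$, it emits a fresh block drawn from $p$ with probability $\rho$, and emits a single $0$ otherwise. Suppose that all these sources are Markov of order $k$. Their entropy rate is
$$\frac{h_2(\rho)+\rho H(p)}{1-\rho+\rho B}.$$

Fix an integer $1\le m\le N/(k\ln N)$ and put $\rho=m/(12n)\le1/(12k)$. By Lemma 6(c) with $t=B$, the mixing time is at most $C_0k$.

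The positions of the blocks are independent of their contents and of $p$. On average at most $\rho(n+k+B)\le m/2$ blocks meet the data. So with probability at least $1/2$, at most $m$ do. On this event the data can be simulated from $m$ i.i.d. blocks. Therefore
$$R(S,k,\tau,n)\gtrsim\frac{m^2}{n^2}R_{\mathcal P}(m),\tag{5}$$
where $R_{\mathcal P}(m)$ is the minimax risk of estimating $H(p)$ over $\mathcal P$ from $m$ i.i.d. blocks.

It remains to find a family with $R_{\mathcal P}(m)\gtrsim k^2$ for some $m\asymp N/(k\ln N)$.

Suppose first that $k<k_0$, where $k_0$ is a large universal constant. Then $S$ is large. Take disjoint sets $A_1,\dots,A_{k+1}$ of $\lfloor(S-1)/(k+1)\rfloor$ nonzero letters each. Use the blocks $\omega0^k$ with $\omega\in A_1\times\dots\times A_{k+1}$. Every distribution on these $\Theta(N)$ blocks gives a source of order $k$, and Lemma 8 proves the claim.

For the rest of this section, $k\ge k_0$.

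### C. Matching the moments of interacting parameters

We use two priors whose difference annihilates polynomials, an idea that goes back to [14], [15], [5]. We need a version with rapidly decaying tails. Put $J=2\lceil5\ln N\rceil$.

**Lemma 4.** *There is a finitely supported signed measure $\sigma$ on $[0,J^2]$ that annihilates all polynomials of degree at most $J/2$ and satisfies*
$$\int u\ln u\,d\sigma\ge\frac6{\pi^2},\qquad\int(1+u)\,d|\sigma|\le C,\qquad\int_{u>V}u\,d|\sigma|\le Ce^{-c\ln^2V}\quad(V\ge1).$$

We want to hide a constant amount of entropy at each of $\Theta(k)$ positions of a block. The difficulty is that a large weight on one transition makes its neighbors frequent, which reveals their weights. The following definitions keep track of this effect.

The *network of depth $d$* has *paths* $z=(x,y)\in\mathbb Z_S^d\times\mathbb Z_S^d$. In layer $j\in\{1,\dots,d\}$, the path $z$ uses the *link* $(j;z_j,\dots,z_{j+d})$. A *weighting* $u$ assigns a number $u_e\ge0$ to each link $e$. Put
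$$W_u(z)=\prod_{e\in z}u_e,\qquad W^e_u(z)=\prod_{e'\in z,\ e'\ne e}u_{e'} .$$
Let $\|u\|$ be the largest row or column average of the matrix $W_u(x,y)$. Let $\lambda_e(u)$ be the average of $W_u^e(z)$ over the $S^{d-1}$ paths through $e$.

Let $\sigma'$ be a signed measure that annihilates affine functions. A *$\sigma'$-design* consists of two probability measures $\Pi_0,\Pi_1$ on weightings and, for each link $e$, a positive measure $\kappa_e$ on the weights of the other links. All of them are finitely supported, and they satisfy:

1. $\Pi_1-\Pi_0=\sum_e\sigma'(du_e)\otimes\kappa_e$.
2. The whole collection is invariant under the translations $z\mapsto z+a$, which permute the links.
3. $\int W_u(z)\,d\Pi_0=\int W_u(z)\,d\Pi_1=1$ for all $z$.

A design has four parameters.

- Its *norm* is the maximum of $\|u\|$ over the supports of $\Pi_0$, $\Pi_1$ and all $\delta_0\otimes\kappa_e$.
- Its *mass* is the largest total mass of a $\kappa_e$.
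- Its *exposure* is the maximum of $\lambda_e$ over all $e$ and the support of $\kappa_e$.
- Its *gain* is $\Gamma=\sum_{e\in z}\int W_u^e(z)\,d\kappa_e$. By invariance, this does not depend on $z$ and equals $\sum_{e\in z}\int\lambda_e\,d\kappa_e$.

**Lemma 5.** *For $k\ge k_0$, there is a $\sigma$-design of some depth $h\le k/8$ with norm and mass at most $2$, exposure at most $4$, and gain at least $ck$.*

### D. Embedding the design in a source

Let $p_1\in[1/3,1/2]$ be the fraction of odd letters, and let $r$ be the least integer with $p_1^r\le1/(100k)$. A *marker* is a run of $r$ odd letters with an even letter on each side.

Let $\mathcal V$ be the set of words of length $k-h$ that have a marker at a fixed central position. Let $\mathcal A$ be the set of words $\omega=xvy$, with $v\in\mathcal V$ and $x,y$ of length $h$, such that $0\omega0$ contains no other marker and no run of $\lfloor k/4\rfloor$ zeros.

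By a union bound, at least half of the words $xvy$ belong to $\mathcal A$. Hence
$$|\mathcal A|\asymp|\mathcal V|S^{2h}\asymp S^{k+h}/k,\qquad|\mathcal V|\ge\sqrt N .$$

Given a weighting $u^v$ of depth $h$ for each $v\in\mathcal V$, put $W(xvy)=W_{u^v}(x,y)$. Let $\mathcal P$ consist of the resulting distributions $p(\omega)\propto W(\omega)$ on $\mathcal A$. We send $\omega$ as the block
$$1^k\,0\,\omega\,0\,1\,0^k .$$

We check that the source is Markov of order $k$. The function $W(\omega)\mathbf 1(\omega\in\mathcal A)$ is a product of factors, each involving at most $k+1$ consecutive letters. So, given the position in the block, the law of the next letter depends only on the context. The context also determines the position whenever that is needed:

- If the context contains a marker, the location of the marker gives the position.
- If the marker has begun to leave the context, or no block is in progress, the context ends in $\lfloor k/4\rfloor$ zeros. The next letter is then $0$, unless the context is $0^k$.
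- If a block has begun and its marker is not yet complete, the context does not end in that many zeros. Its first run of ones belongs to the prefix $1^k$, and this gives the position.

### E. Completion of the proof

Under hypothesis $i\in\{0,1\}$, draw the $u^v$ independently from $\Pi_i$.

*The entropies are separated.* Put
$$U=\frac1{|\mathcal A|}\sum_{\mathcal A}W,\qquad Y=\frac1{|\mathcal A|}\sum_{\mathcal A}W\ln W .$$
Then $H(p)=\ln|\mathcal A|+\ln U-Y/U$, and $\mathbb E_iU=1$.

Since $\|u^v\|\le2$, both $U$ and $Y$ are sums of $|\mathcal V|$ independent terms of size $O(\ln N/|\mathcal V|)$. Thus
$$H(p)=\ln|\mathcal A|-\mathbb E_iY+o(1)$$
with probability $1-o(1)$ as $N\to\infty$. On the negligible event $U=0$, let $p$ be uniform.

For $e\in z$, the function $W_u(z)\ln W_u(z)$ equals $W_u^e(z)\,u_e\ln u_e$ plus a linear function of $u_e$. Property 1 of a design therefore gives
$$\mathbb E_1Y-\mathbb E_0Y=\Gamma\int u\ln u\,d\sigma\gtrsim k .$$

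*The hypotheses are indistinguishable.* Let $m=\lfloor c_1N/(k\ln N)\rfloor$. Observe independent Poisson counts with means $2mW(\omega)/|\mathcal A|$. With probability $1-o(1)$ their total is at least $m$, in which case they supply $m$ i.i.d. samples from $p$.

Fix all weights except one weight $u_e$, and let $P_{u_e}$ be the law of the counts. The means are affine in $u_e$. On the support of $\kappa_e$, their slopes add up to at most
$$\eta\triangleq8mS^{h-1}/|\mathcal A|\lesssim c_1/\ln N .$$

The derivative of $\mathsf{Poi}(\lambda)$ in $\lambda$ is $\mathsf{Poi}(\lambda)*(\delta_1-\delta_0)$. So the $l$-th derivative of $P_{u_e}$ has total variation norm at most $(2\eta)^l$. By Taylor's formula and Lemma 4, for small $c_1$,
$$\Big\|\int P_u\,\sigma(du)\Big\|_{\rm TV}\lesssim\frac{(2\eta J^2)^{J/2}}{(J/2)!}\le(4e\eta J)^{J/2}\le N^{-5}.$$

Change the priors of the $u^v$ one at a time, and apply property 1. There are at most $kN$ links in total, and each $\kappa_e$ has mass at most $2$. The two laws of the counts are therefore within $o(1)$ in total variation.

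The method of two fuzzy hypotheses [13, Thm. 2.15] now gives $R_{\mathcal P}(m)\gtrsim k^2$. By (5), $R\gtrsim N^2/(n\ln N)^2$. $\blacksquare$

## VI. Proof of Theorem 3

*Lower bound.* We use parities, which also underlie hardness results for learning and predicting hidden Markov sources [16], [17].

Let $g=\lfloor(S-3)/12\rfloor$, $V=g^2$ and $\rho=c(1\wedge V/n)$. The source emits an idle letter, after which it starts a phrase with probability $\rho$. A phrase consists of six independent uniform letters $y_1,\dots,y_6$ from six disjoint sets of size $g$, followed by a bit. The source then returns to the idle letter.

Under hypothesis 0, the bit is a fresh coin. Under hypothesis 1, it equals
$$f_1(y_1,y_2)\oplus f_2(y_3,y_4)\oplus f_3(y_5,y_6),$$
where the binary tables $f_1,f_2,f_3$ are drawn once, uniformly at random.

The current letter and the running parity form a hidden chain with at most $S$ states. Its mixing time is $O(1)$ by Lemma 6(c). For every choice of the tables, the two entropy rates differ by $\ln2/(7+1/\rho)\gtrsim\rho$.

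With probability at least $0.9$, at most $V/10$ phrases meet the data. Their bits are linear forms in the entries of the tables. A given set of $j$ forms sums to zero with probability at most $(j/V)^{3j/2}$, because the entries used in each table must occur in pairs. The forms are therefore linearly dependent with probability at most
$$\sum_{2\le j\le V/10}\Big(\frac{eV}{10j}\Big)^j\Big(\frac jV\Big)^{3j/2}\le\sum_{j\ge2}\big(e\,10^{-3/2}\big)^j<0.01 .$$
Linearly independent forms give independent uniform bits. The two laws of the data are thus within $0.11$ in total variation, and the lower bound follows.

*Upper bound.* Let $P^*(x^n)$ be the maximum likelihood of $x^n$ over all hidden Markov models with $S$ states. We use the estimator $-n^{-1}\ln P^*(X^n)$.

Group the pairs of state and output sequences by their initial state, transition counts and emission counts. This standard argument from universal coding gives $\sum_{x^n}P^*(x^n)\le S\binom{n+S^2}{S^2}^2$. Since $P^*$ dominates the true law $P$, Markov's inequality yields
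$$\|\ln(P^*/P)\|_2\lesssim S^2\ln(e+n/S^2).$$

For adjacent strings $U,U'$, let $\iota=\ln\frac{P(U,U')}{P(U)P(U')}$. Then $\mathbb Ee^{-\iota}\le1$. Data processing for the $\chi^2$-divergence through the hidden state gives $\mathbb Ee^{\iota}\le S$. Hence $\|\iota\|_2\lesssim\ln S$.

Cut the data into pieces of length $b=\lceil n^{1/3}\rceil$, the last possibly shorter. Up to an error of $O((n/b)\ln S)$ in $L_2$, the quantity $-\ln P(X^n)$ is the sum of the terms $-\ln P(\text{piece})$. Each term has $L_2$ norm $O(b\ln S)$, and its mean is within $\ln S$ of $H$ times its length. By Lemma 6(a), the sum has variance $O(n(b+\tau)\ln^2S)$. Combining these bounds completes the proof. $\blacksquare$

## VII. Future Work

One range of Theorem 2 remains open. When $k\to\infty$ and $\tau=n^{1-o(1)}$, we have the lower bound but no matching upper bound in general. We have not optimized the constants, and the choice of $q$ in practice deserves study. Theorem 3 identifies the threshold for consistency but not the exact minimax rate.

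## Appendix A: Auxiliary Lemmas

**Lemma 6.** *Consider a stationary chain on $K$ states with kernel $T$, law $\pi$ and mixing time $\tau$.*

*(a) The maximal correlation at lag $t$ is at most $2^{-\lfloor t/\tau\rfloor}$.*

*(b) $\beta(t)\triangleq\sum_s\pi_s\|T^t(s,\cdot)-\pi\|_1\le\sqrt K\,2^{-\lfloor t/\tau\rfloor}$.*

*(c) If $T^t(s,s_0)\ge\gamma>0$ for some $s_0$ and all $s$, then $\tau\lesssim_\gamma t$.*

*Proof.* Let $\mathbb E_\pi$ be the averaging operator. The maximal correlation is the norm of $T^t-\mathbb E_\pi$ on $L_2(\pi)$. This norm is submultiplicative in $t$, which gives (a). By Cauchy–Schwarz, $\beta(t)$ is at most the Hilbert–Schmidt norm of the same operator, which gives (b).

For (c), coupling bounds the norm of $T^{it}-\mathbb E_\pi$ on $L_\infty$ by $2(1-\gamma)^i$. Its norm on $L_1(\pi)$ is at most $2$. Interpolation finishes the proof. $\blacksquare$

**Lemma 7** (Agrawal [18]). *Let $K_i$ be the Kullback–Leibler divergence of the empirical law of $i$ i.i.d. samples on $S$ letters from the true law. Then $\mathbb Ee^{iK_i/2}\le2^{S-1}$.*

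**Lemma 8** ([4], [5]). *For large $A$, the minimax $L_2$ risk of estimating the entropy of a distribution on $A$ points from at most $A/\ln A$ i.i.d. samples is at least $c$.*

## Appendix B: Proof of Lemmas

### A. Proof of Lemma 1

With $y=\cos^2\varphi$, we have $F_q(y)=(\sin q\varphi/(q\sin\varphi))^2$. This gives $F_q(1)=1$ and the bounds on $[0,1]$. Markov's inequality for polynomials gives $|F_q'|\le2q^2$ there, and hence the bound on $Q'$.

All roots of $F_q$ lie in $[0,1)$. So $F_q\ge1$ on $[1,\infty)$, and the coefficients of $Q$ alternate in sign. Thus $\sum_j|w_j|=F_q(-1)^4\le T_q(3)^4\le6^L$. $\blacksquare$

### B. Proof of Lemma 2

Fix a context $s$ of positive probability. We first show that, for some deterministic $m_*\ge1$,
$$\mathbb E[\ln^2(m_s/m_*);\,m_s\ge1]\le C.\tag{6}$$

Let $V$ be the number of transitions out of $s$ in one segment. Let $G$ be its mean when the segment starts at $s$. Then $\mathbb E[V\mid V\ge1]\le G$. If $\ell$ is the return time to $s$, Wald's identity gives $G\,\mathbb E(\ell\wedge b)\le2b$.

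By stationarity, the probability that the first visit to $s$ occurs at time $t$ is nonincreasing in $t$. So, given $V\ge1$, at least $\gamma b$ transitions remain at that visit with probability at least $1-\gamma$. If then $V\le x$, the next $\lfloor x\rfloor$ return times, truncated at $b$, add up to at least $\gamma b$. Markov's inequality with $\gamma=\sqrt{x/G}$ gives
$$\mathbb P(V\le x\mid V\ge1)\le\gamma+\frac{2x}{\gamma G}=3\sqrt{x/G}.$$

Let $I$ be the number of segments with $V\ge1$. It is binomial. Given $I\ge1$, the ratio $m_s/(IG)$ is an average of $I$ copies of $V/G$ conditioned on $V\ge1$. We have $(\ln^+x)^2\le x$, and $(\ln^-x)^2$ is convex. Hence the conditional mean of $\ln^2(m_s/(IG))$ is bounded.

With $I_*=1\vee\mathbb EI$, we also have
$$\mathbb E[\ln^2(I/I_*);\,I\ge1]\le\mathbb E\Big[\frac I{I_*}+\frac{2I_*}{I+1}\Big]\le3 .$$
This proves (6) with $m_*=I_*G$.

Now generate the segments one after another from the same successor sequences. The contribution of $s$ to $D_j$ is $m_sK_{m_s}$, where $K_i$ is computed from the first $i$ successors of $s$.

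By convexity, $(K_i)$ is a reverse submartingale. Put $Y_l=2^l\sup_{i\ge2^l}K_i$. Doob's inequality and Lemma 7 give $\mathbb P(Y_l>x)\le2^Se^{-x/2}$. By a union bound, the variable
$$Y=\sup_{l\ge0}\big(Y_l-|l-\log_2m_*|\big)^+$$
satisfies $\|Y\|_2\lesssim S$. For $m_s\ge1$,
$$m_sK_{m_s}\le2\big(Y+1+|\log_2(m_s/m_*)|\big).$$
By (6), each of the $S^k$ contexts contributes $O(S)$ in $L_2$. $\blacksquare$

### C. Proof of Lemma 3

Apply the Chernoff bound to the successor sequence, with a union bound over the value of $m_s$. This gives
$$\mathbb P\big(\psi(a_e,\theta_em_s)>x\big)\le2ne^{-x}.$$
Let $\Lambda=10p\ln n$, with $p=2$ for the first claim, and put $\Phi=\sum_e\psi(a_e,\theta_em_s)\wedge\Lambda$. Then $\|D_j-\Phi\|_p\lesssim_p1$, so it suffices to study $\Phi$.

*A deterministic bound.* Fix $e=(s,x)$ with $m_s\ge1$. Write $a=a_e$, $y=\theta_em_s$ and $A_e=a+y$. Suppose that deleting some transitions changes $(a,y)$ to $(a',(1-\gamma)y)$. Put $\Delta_e=a-a'+\gamma A_e$. We claim that $\psi\wedge\Lambda$ changes by at most
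$$C\Lambda^{3/2}\Delta_e/\sqrt{A_e\vee1}.\tag{7}$$

First let $A_e\le100\Lambda$. The claim is trivial if $\Delta_e\ge1/2$. Otherwise $a'=a$, and either $a=0$ or $\gamma<1/2$. In both cases $\psi$ changes by at most $2a\gamma+y\gamma\le2\Delta_e$.

Now let $A_e>100\Lambda$. The claim is trivial if $\Delta_e\ge A_e/2$. Otherwise, the two arguments of $\psi$ add up to at least $A_e/2$ along the line segment between the old and new points. Recall that $\psi(x,y)\ge(\sqrt x-\sqrt y)^2$. Wherever $\psi\le\Lambda$ on this segment, the partial derivatives $\ln(x/y)$ and $1-x/y$ are therefore $O(\sqrt{\Lambda/A_e})$. This proves (7).

Consider sets of at most $2g$ transitions, such that each transition lies in at most two sets. Let $\Phi_i$ be the value of $\Phi$ after deleting the $i$-th set, and let $\Delta_{e,i}$ be the corresponding $\Delta_e$. Since $\sum_xA_{s,x}=2m_s$, we have $\sum_e\Delta_{e,i}\le6g$. Also $\sum_i\Delta_{e,i}\le4A_e$. By (7) and Cauchy–Schwarz,
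$$\sum_i(\Phi-\Phi_i)^2\lesssim\Lambda^3gN.\tag{8}$$

*The variance.* Let $g=\tau\lceil20\ln n\rceil$, so that $\beta(g)\le n^{-10}$. Cut each segment into pieces of $g$ transitions, the last possibly shorter. Let $\mathcal F_i$ be generated by the first $i$ pieces. Let the $i$-th deleted set consist of piece $i$ and the next piece of the same segment, if there is one.

The later transitions used by $\Phi_i$ lie in other segments, or at least $g$ steps after piece $i$. Let $G_i$ be the mean of $\Phi_i$ when these transitions are replaced by an independent copy and the earlier pieces are held fixed. Then $G_i$ is $\mathcal F_{i-1}$-measurable, and
$$\mathbb E\big(\mathbb E[\Phi_i\mid\mathcal F_i]-G_i\big)^2\le(N\Lambda)^2\beta(g).$$
By orthogonality of martingale differences and (8),
$$\mathsf{Var}(\Phi)\le\sum_i\mathbb E\big(\mathbb E[\Phi\mid\mathcal F_i]-G_i\big)^2\lesssim\Lambda^3gN+n(N\Lambda)^2\beta(g)\lesssim\tau N\ln^4n .$$

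*Higher moments for $k=0$.* Now delete single samples. Write $\mathbb E_i$ for conditioning on the first $i$ samples. The martingale differences of $\Phi$ are $(\mathbb E_i-\mathbb E_{i-1})(\Phi-\Phi_i)$. Stein's inequality [19] states that
$$\Big\|\Big(\sum_i|\mathbb E_iY_i|^2\Big)^{1/2}\Big\|_p\lesssim_p\Big\|\Big(\sum_iY_i^2\Big)^{1/2}\Big\|_p .$$
Together with Burkholder's inequality and (8), it gives $\|\Phi-\mathbb E\Phi\|_p\lesssim_p\Lambda^{3/2}\sqrt S$. $\blacksquare$

### D. Proof of Lemma 4

Let $u_i=J^2\sin^2(\pi i/(2J))$ for $0\le i\le J$, so that $u_i\ge i^2$. Let $\sigma_*$ give mass $(-1)^i$ to the two endpoints and mass $2(-1)^i$ to the other $u_i$.

These are the Chebyshev extremal points, and $\sigma_*$ is a multiple of their divided difference. Hence $\sigma_*$ annihilates polynomials of degree less than $J$, and
$$\int\frac{\sigma_*(du)}{u+s}=\frac1{s\prod_{i\ge1}(1+s/u_i)}\qquad(s>0).$$

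We localize $\sigma_*$ with a product of Fejér kernels, a classical device. Put
$$\sigma=f\sigma_*,\qquad f(u)=\prod_{l\ge2}F_{\lceil J/2^l\rceil}(1-u/J^2).$$
Since $F_1=1$, the product is finite, and $\deg f<J/2$. So $\sigma$ annihilates polynomials of degree at most $J/2$.

By Lemma 1, $0\le f(u)\le\prod_{l\ge2}(1\wedge4^l/u)$ on $[0,J^2]$. For $u\ge1$ this is at most $Ce^{-c\ln^2u}$. Together with $\sum_{i\ge1}1/u_i\le\pi^2/6$, this gives both bounds on $|\sigma|$.

Finally,
$$u\ln u=\int_0^\infty\Big(\frac u{1+s}-1+\frac s{u+s}\Big)ds,$$
and $\sigma_*$ annihilates the polynomial $(f(u)-f(-s))/(u+s)$. Since $f(-s)\ge1$,
$$\int u\ln u\,d\sigma=\int_0^\infty\frac{f(-s)\,ds}{\prod_{i\ge1}(1+s/u_i)}\ge\int_0^\infty e^{-\pi^2s/6}ds=\frac6{\pi^2}.\qquad\blacksquare$$

### E. Proof of Lemma 5

We introduce the tail of $\sigma$ one scale at a time. Let $G_0$ be a large universal integer, and put
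$$G_i=2^iG_0,\qquad V_i=S^{G_i/8},\qquad\epsilon_i=V_i^{-2}.$$

Obtain $\sigma_i$ from $\sigma$ by replacing each $\delta_u$ with $u>V_i$ by $(1-u)\delta_0+u\delta_1$. Then $\sigma_i$ is supported in $[0,V_i]$ and annihilates affine functions. By Lemma 4,
$$\|\sigma_i-\sigma\|_{\rm TV}\le Ce^{-c\ln^2V_i},\qquad\int(1+u)\,d|\sigma_i|\le C.$$
Put $\sigma_{-1}=\sigma_0$.

*1) The initial design.* Let $\gamma$ be a small universal constant. Add the same nonnegative masses at $0$ and $2$ to $\gamma\sigma_0^-$ and to $\gamma\sigma_0^+$, so as to obtain probability measures $\nu_0$ and $\nu_1$ of mean one. Put $\nu_t=(1-t)\nu_0+t\nu_1$.

In the network of depth one, let the weights be i.i.d. with law $\nu_0$ or $\nu_1$. Take $\kappa_e=\gamma\int_0^1\bigotimes_{e'\ne e}\nu_t\,dt$. Differentiating $\bigotimes_e\nu_t$ in $t$ verifies property 1. This is a $\sigma_0$-design with norm at most $V_0$, exposure $1$, and mass and gain $\gamma$.

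*2) Series composition.* In a network of depth $d'$, the layers $a+1,\dots,a+d$ split into $S^{d'-d}$ disjoint copies of the network of depth $d$. The copies are indexed by $z_{a+d+1},\dots,z_{a+d'}$.

Divide the layers into consecutive stages. Give all copies within a stage the same design, independently of one another. We allow the trivial design, in which all weights are $1$ and $\kappa_e=0$. For a link $e$ in one copy, take the product of its $\kappa_e$ with
$$\int_0^1\bigotimes_{\text{other copies}}\big((1-t)\Pi_0+t\Pi_1\big)\,dt .$$
As in step 1, this defines a design.

A path meets exactly one copy in each stage. So the gains add, and the mass does not increase. To bound a row average, average over the letters of $y$ one stage at a time, starting from the last. For a column, average over the letters of $x$, starting from the first stage.

This shows that the norm is at most the product of the norms of the stages. In the same way, the exposure within a stage is multiplied by at most the product of the norms of the other stages.

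*3) Round $i$: padding.* Suppose we have a $\sigma_{i-1}$-design with norm at most $V_i$, and with mass and exposure at most $2$. Write $G,V,\epsilon$ for $G_i,V_i,\epsilon_i$. Put $G$ trivial layers on each side of it. Let $d$ be the resulting depth, and assume that $d\le7G_03^i$.

A row or column average of the padded network is now the mean of $S^G=V^8$ row or column averages from distinct copies. Under $\Pi_0$ or $\Pi_1$, these are independent, lie in $[0,V]$ and have mean one. Under the normalized measure $\delta_0\otimes\kappa_e$, the same holds given $t$, apart from one copy that contributes at most $V^{-7}$.

By Hoeffding's inequality, under each of these laws,
$$\mathbb P(\|u\|>1+\epsilon)\le\pi_*\triangleq2S^de^{-V^2/2}.$$

Let $\kappa'_e$ be the restriction of $\kappa_e$ to the event that $\|u\|\le1+\epsilon$ when $u_e=0$. Raising $u_e$ from $0$ to at most $V$ increases a row or column average of its own copy by at most $V\lambda_e\le2V$. It therefore increases $\|u\|$ by at most $2V^{-7}\le\epsilon$. Hence
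$$\Delta\triangleq\sum_e\sigma_i\otimes\kappa_e'$$
is supported on $\mathcal G=\{\|u\|\le1+2\epsilon\}$.

There are $dS^{d+1}$ links. For large $G_0$, it follows that
$$\begin{aligned}\|\Delta-(\Pi_1-\Pi_0)\|_{\rm TV}&\le CdS^{d+1}\big(\pi_*+\|\sigma_i-\sigma_{i-1}\|_{\rm TV}\big)\\&\le\exp\big(C3^iG_0\ln S-c4^iG_0^2\ln^2S\big)\le V^{-3}.\end{aligned}\tag{9}$$

*4) Round $i$: repair.* Let $E$ be the restriction of $\Delta-(\Pi_1-\Pi_0)$ to $\mathcal G$, and put
$$\Pi_1'=\Pi_1|_{\mathcal G}+E^+,\qquad\Pi_0'=\Pi_0|_{\mathcal G}+E^- .$$
These measures are positive, translation invariant and supported on $\mathcal G$. Their difference is exactly $\Delta$.

Since $\sigma_i$ annihilates affine functions, $\Pi_0'$ and $\Pi_1'$ have the same total mass and the same integral of $W_u(z)$. By invariance, that integral is also the integral of the average of $W_u$ over all paths, and this average is at most $\|u\|\le V$. By (9), both the total mass and the integral are $1+O(\epsilon)$.

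Divide $\Pi_0'$, $\Pi_1'$ and all $\kappa_e'$ by the total mass. Then multiply the weights of the first trivial layer by a constant to restore property 3.

The result is a $\sigma_i$-design of norm at most $1+C\epsilon$. Its mass and exposure have grown by a factor of at most $1+C\epsilon$. The restriction to $\kappa_e'$ reduces the gain by at most $4d\pi_*\le\epsilon$. So a gain $\Gamma$ has become at least $(1-C\epsilon)(\Gamma-\epsilon)$.

*5) Iteration.* The input to round $0$ is the initial design. The input to round $i+1$ is the series composition of three stages, each carrying the output of round $i$.

The output depths satisfy $d_0=1+2G_0$ and $d_{i+1}=3d_i+2G_{i+1}$. Hence $d_i\le7G_03^i$, as required.

For large $G_0$, the sum $\sum_i\epsilon_i$ is as small as we wish. By induction, mass and exposure stay below $2$, the input to round $i$ has norm at most $V_i$, and its output has gain at least $\gamma3^i/2$.

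Stop at the first $I$ with $V_I\ge J^2$. Then $\sigma_I=\sigma$ and $\epsilon_I\le k^{-4}$. Since $\ln J/\ln S\lesssim\ln k$, we have $2^I\lesssim\ln k$, and hence $d_I\lesssim\ln^2k$.

Finally, compose $\lfloor k/(8d_I)\rfloor$ stages of this design. For $k\ge k_0$, the depth is at most $k/8$ and the norm is at most $(1+Ck^{-4})^k\le2$. The mass is at most $2$ and the exposure is at most $4$. The gain is at least
$$\frac k{16d_I}\cdot\frac{\gamma3^I}2\ge ck .\qquad\blacksquare$$
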